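\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\monster}{\mathcal U}
\newcommand{\class}{\mathcal C}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}

\title{On compatibility of types and the independence theorem in NTP$_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Simon's amalgamation theorem for NTP$_2$ theories to an independence theorem of Kim--Pillay form. It holds over sufficiently saturated models, for types which do not fork over a small extension base. The main step is to show that compatibility of global non-forking types is an equivalence relation, whose classes correspond to the minimal S1 ideals with amalgamation. We deduce that generic simplicity descends along non-forking extensions between extension bases. We also construct incompatible invariant types with the same Morley sequence. These results answer three questions of Simon.
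\end{abstract}

\maketitle

\section*{Introduction}

Non-forking extensions are governed by the independence theorem in simple theories \cite{KP} and by invariance in NIP theories. In NTP$_2$ theories, forking over an extension base coincides with dividing \cite{CK} and defines an S1 ideal \cite{BYC}. From this, Ben Yaacov and Chernikov obtained a weak independence theorem, which Simon \cite{Sim} improved as follows: if $c\ind_A ab$, $b\equiv^L_A b'$ and one of $a,b'$ is independent from the other, then the type of $c$ over $Aa$ can be amalgamated with the copy over $Ab'$ of its type over $Ab$. Later work, for instance on the combinatorics of forking \cite{CJ} or on independence theorems for Kim-forking \cite{MG}, goes in other directions. To our knowledge, Simon's theorem is the strongest amalgamation result available for forking in an arbitrary NTP$_2$ theory.

That theorem assumes that the two types already have a common non-forking extension, and allows one to move the parameters. Our aim is to amalgamate types for which no common extension is given. After some preliminaries, we prove the following in the second section (Theorem \ref{th_ind}). Let $A$ be an extension base and $N\supseteq A$ an $(|A|+|T|)^+$-saturated model. If
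\[c_1\equiv_N c_2,\qquad c_1\ind_A Na,\qquad c_2\ind_A Nb,\qquad a\ind_N b,\]
then there is $c\ind_A Nab$ with $c\equiv_{Na}c_1$ and $c\equiv_{Nb}c_2$. For simple theories this is the Kim--Pillay theorem over $N$. For NIP theories it reflects the fact that a type over $N$ has at most one global extension which does not fork over $A$. A version in which $a$ and $b$ are independent over $A$ (Theorem \ref{th_amalg}) contains Simon's theorem as the case $c_1=c_2$.

Both statements come from a study of Simon's compatibility relation. He suggested in \cite{Sim} that minimal S1 ideals with amalgamation should be the NTP$_2$ counterpart of invariant types. He asked whether compatibility is an equivalence relation on invariant types, and whether an invariant type is wide for at most one such ideal (Question 2.9 there). We prove both assertions, for all global non-forking types and over any extension base. Moreover, each minimal ideal satisfies the independence theorem over $A$ with no further hypothesis (Theorem \ref{th_ideals}). On the other hand, the compatibility class of an invariant type is not determined by its Morley sequence, so that Question 2.6 of \cite{Sim} has a negative answer.

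The third section gives an application. If $A\subseteq B$ are extension bases and a generically simple type over $B$ does not fork over $A$, then its restriction to $A$ is generically simple. This answers Question 3.13 of \cite{Sim} for extension bases, and yields the same statement for simple types.

\section{Preliminaries}

Throughout, $T$ is a complete NTP$_2$ theory with monster model $\monster$, and $A$ is an extension base: no type over $A$ forks over $A$. Every model is an extension base. Sets, models and tuples are small, and tuples may be infinite. Results of \cite{Sim} are numbered as in the arXiv version.

Recall that NTP$_2$ means that there are no $\theta(x;y)$, $k<\omega$ and $(d_{i,j}:i,j<\omega)$ such that each row $\{\theta(x;d_{i,j}):j<\omega\}$ is $k$-inconsistent and each path $\{\theta(x;d_{i,\eta(i)}):i<\omega\}$, $\eta\in\omega^\omega$, is consistent.

We write $a\ind_C b$ if $\tp(a/Cb)$ does not fork over $C$. In any theory, this relation satisfies monotonicity, finite character, base monotonicity, and the following two properties.
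\begin{itemize}
\item Transitivity: if $a\ind_{Cd}b$ and $d\ind_C b$, then $ad\ind_C b$.
\item Right extension: if $a\ind_C b$, then for any $d$ there is $d'\equiv_{Cb}d$ with $a\ind_C bd'$.
\end{itemize}
The group $\Autf(\monster/A)$ is generated by the groups $\Aut(\monster/M)$ for $M\supseteq A$ a model. We write $a\equiv^L_A b$ if $a$ and $b$ lie in the same orbit of this group.

A global $M$-invariant type $s$ is \emph{strictly invariant} over the model $M$ if $C\ind_M e$ whenever $C\supseteq M$ and $e\models s|_C$.

\begin{fact}[\cite{CK}, Theorem 1.2, Corollaries 3.10 and 3.13, Lemma 3.14]\label{f_ck}
\leavevmode
\begin{enumerate}
\item Forking and dividing over $A$ coincide. Left extension holds over $A$: if $a\ind_A b$, then for any $d$ there is $d'\equiv_{Aa}d$ with $ad'\ind_A b$.
\item Any type $\tp(e/M)$ over a model has a strictly invariant global extension. If $(e^l:l<\omega)$ is a Morley sequence of such an extension over $M$ and $\theta(x;e)$ divides over $M$, then $\{\theta(x;e^l):l<\omega\}$ is inconsistent.
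\end{enumerate}
\end{fact}

\begin{fact}[\cite{Sim}, Lemma 1.2, Theorems 2.2 and 2.4]\label{f_sim}
\leavevmode
\begin{enumerate}
\item For any $b$ and $D$ there is $b'\equiv^L_A b$ with $b'\ind_A D$.
\item Let $\phi,\psi$ be over $A$, let $b\equiv^L_A b'$, and suppose $a\ind_A b'$ or $b'\ind_A a$. If $\phi(x;a)\wedge\psi(x;b)$ does not fork over $A$, then neither does $\phi(x;a)\wedge\psi(x;b')$.
\item (Ben Yaacov) If $b\equiv^L_A b'$ and $b\ind_A b'$, then $b$ and $b'$ lie on a common infinite $A$-indiscernible sequence.
\end{enumerate}
\end{fact}

We will use Fact \ref{f_ck} through the following standard consequence.

\begin{lemma}\label{lem_witness}
For any tuple $e$, there is an $A$-indiscernible sequence $(e^l:l<\omega)$ with $e^0=e$ and $e^{\neq l}\ind_A e^l$ for all $l$, such that $\{\theta(x;e^l):l<\omega\}$ is inconsistent whenever $\theta(x;y)$ is over $A$ and $\theta(x;e)$ forks over $A$.
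\end{lemma}
\begin{proof}
Take a model $M\supseteq A$ with $M\ind_A e$. Let $(e^l)$ be a Morley sequence over $M$ of a strictly invariant extension of $\tp(e/M)$, starting with $e$. Then $e^{>l}\ind_M e^{\leq l}$, $e^{<l}\ind_M e^l$ and $M\ind_A e^l$. By transitivity, $e^{\neq l}\ind_A e^l$. If $\theta(x;e)$ forks over $A$, then it divides over $A$. Since $M\ind_A e$, it divides over $M$, and Fact \ref{f_ck}(2) applies.
\end{proof}

Call a set $N\supseteq A$ \emph{full over $A$} if for every finite tuple $d$ there is $d'\equiv^L_A d$ in $N$. It is enough that $N$ realize all types of finite tuples over some model containing $A$. Hence any $(|A|+|T|)^+$-saturated model containing $A$ is full over $A$, and there are full sets of size at most $2^{|A|+|T|}$. Fullness is preserved by $\Aut(\monster/A)$.

\subsection{Ideals and compatibility}

Fix a tuple of variables $x$. An \emph{ideal} is a proper ideal of the boolean algebra of formulas in $x$ over $\monster$. A partial type is \emph{$\mu$-wide} if it implies no formula of the ideal $\mu$. Following Hrushovski \cite{Hr}, an $\Autf(\monster/A)$-invariant ideal is \emph{S1} if for any $A$-indiscernible sequence $(a_i:i<\omega)$, wideness of $\phi(x;a_0)$ implies wideness of $\phi(x;a_0)\wedge\phi(x;a_1)$.

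\begin{fact}[\cite{BYC}, Theorem 2.9]\label{f_s1}
The formulas which fork over $A$ form an S1 ideal. Thus if $B\supseteq A$, $\pi(x;y)$ is a partial type over $B$, $(a_i:i<\omega)$ is $B$-indiscernible and $\pi(x;a_0)$ does not fork over $A$, then $\bigcup_i\pi(x;a_i)$ does not fork over $A$.
\end{fact}

\begin{defi}
Two formulas $\phi(x),\psi(x)$ over $\monster$ are \emph{compatible over $A$}, written $\phi\sim_A\psi$, if $\phi\wedge\sigma(\psi)$ does not fork over $A$ for some $\sigma\in\Autf(\monster/A)$. For partial types $\pi,\rho$, small or not, $\pi\sim_A\rho$ means that every finite conjunction from $\pi$ is compatible with every finite conjunction from $\rho$.
\end{defi}

This relation is symmetric, and is unchanged when an element of $\Autf(\monster/A)$ is applied to one side. We have $\pi\sim_A\pi$ exactly when $\pi$ does not fork over $A$. By Fact \ref{f_sim}(2), compatible partial types over $AB$ and $AC$ have a non-forking union as soon as $B\ind_A C$ or $C\ind_A B$. So the definition agrees with \cite[Definition 2.5]{Sim}. As in that paper, an $\Autf(\monster/A)$-invariant S1 ideal \emph{has amalgamation} if its wide types are pairwise compatible over $A$.

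\section{Amalgamation}

We begin by relaxing the independence hypothesis in Fact \ref{f_sim}(2). The first lemma adapts the proof of that fact to a base larger than the one over which forking is measured.

\begin{lemma}\label{lem_move}
Let $M\supseteq A$ be a model, let $\pi(x;y)$ and $\rho(x;z)$ be partial types over $M$, and let $d\ind_M c$. If $\pi(x;d')\cup\rho(x;c')$ does not fork over $A$ for some $d'\equiv_M d$ and $c'\equiv_M c$, then $\pi(x;d)\cup\rho(x;c)$ does not fork over $A$.
\end{lemma}
\begin{proof}
By right extension, find $d''$ with $d''c\equiv_M d'c'$ and $d\ind_M d''c$. By left extension, find $c''$ with $dc''\equiv_M d'c'$ and $dc''\ind_M d''c$. By Fact \ref{f_sim}(3) over $M$, the tuples $dc''$ and $d''c$ lie on an $M$-indiscernible sequence. By Fact \ref{f_s1},
\[\pi(x;d)\cup\rho(x;c'')\cup\pi(x;d'')\cup\rho(x;c)\]
does not fork over $A$.
\end{proof}

\begin{defi}
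A tuple $c$ is \emph{free from $D$} (over $A$) if we can write $D=D_1\cup D_2$ with $c\ind_A D_1$ and $D_2\ind_A D_1c$.
\end{defi}

This holds if $c\ind_A D$ or $D\ind_A c$. It also holds if $c$ is a term of a sequence $(c_i)$ with $c_i\ind_A c_{<i}$ for all $i$, and $D$ consists of the other terms. If $c$ is free from $D$, then it is free from any subset of $D$. By transitivity, it is also free from $De$ whenever $e\ind_A Dc$.

\begin{lemma}\label{lem_free}
Let $\pi$ and $\rho$ be partial types over $AD$ and $Ac$ respectively. If $\pi\sim_A\rho$ and $c$ is free from $D$, then $\pi\cup\rho$ does not fork over $A$.
\end{lemma}
\begin{proof}
Take $D_1,D_2$ as in the definition and let $d$ enumerate $D_2$. Choose a model $M\supseteq AD_1$ with $c\ind_A M$. Moving $M$ over $AD_1c$, we may also assume $d\ind_A Mc$, so $d\ind_M c$. Write $\rho=\rho(x;c)$, and take $c'\equiv_M c$ with $c'\ind_A Md$. As $c'\equiv^L_A c$, Fact \ref{f_sim}(2) shows that $\pi\cup\rho(x;c')$ does not fork over $A$. Now apply Lemma \ref{lem_move}.
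\end{proof}

The next proposition is the main step. From two incompatible formulas we build a TP$_2$ array whose free variable stands for the parameters of one of them.

\begin{prop}\label{prop_main}
Let $q$ be a complete global type. If $\phi(x;b)\sim_A q$ and $\psi(x;c)\sim_A q$, then $\phi(x;b)\sim_A\psi(x;c)$.
\end{prop}
\begin{proof}
Suppose not. We take $\phi(x;y)$ and $\psi(x;z)$ without parameters. Adding dummy variables, we may assume that $b$ enumerates a model containing $A$.

Order $I=\omega_1\times\omega_1$ lexicographically. By Fact \ref{f_sim}(1), choose $b_i\equiv^L_A b$ with $b_i\ind_A b_{<i}$ for $i\in I$, and replace $c$ by a tuple of the same Lascar strong type such that $c\ind_A(b_i)_{i\in I}$. Apply Lemma \ref{lem_witness} to $e=((b_i)_{i\in I},c)$ and write $e^l=((b^l_i)_{i\in I},c^l)$. Note that $b_i^l\equiv^L_A b$ and $c^l\equiv^L_A c$.

For each $i$, the formula $\phi(x;b_i)\wedge\psi(x;c)$ forks over $A$. So there is $n_i\geq1$ such that $\bigwedge_{l<n_i}(\phi(x;b_i^l)\wedge\psi(x;c^l))$ is inconsistent. By the pigeonhole principle, there is $n$ such that infinitely many rows of $I$ contain infinitely many $i$ with $n_i=n$. Keep an $\omega\times\omega$ array of such indices and rename them $(k,j)$, for $k,j<\omega$. Set
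\[B_{k,j}=(b^l_{k,j})_{l<n},\quad C=(c^l)_{l<n},\quad
\Phi(x;\bar y)=\bigwedge_{l<n}\phi(x;y^l),\quad
\Psi(x;\bar z)=\bigwedge_{l<n}\psi(x;z^l).\]
Thus $\Phi(x;B_{k,j})\wedge\Psi(x;C)$ is inconsistent for all $k,j$.

Let $\mathcal F$ be the indexed family of all the tuples $b^l_{k,j}$ and $c^l$ with $l<n$, and let $E$ be its union. Each member of $\mathcal F$ is free from the union of the other members. Indeed, a member with upper index $l$ is free from the other terms of the independent sequence $e^l$, and $e^{\neq l}\ind_A e^l$.

\smallskip
\noindent\emph{Claim.} Let $\bar a\ind_A E$, let $\sigma\in\Autf(\monster/A)$, and let $F,G$ be disjoint subfamilies of $\mathcal F$. If $G$ consists of tuples $b^l_{k,j}$, then
\[\sigma(q)|_{AF\bar a}\cup\{\phi(x;g):g\in G\}\]
does not fork over $A$. The same holds with $\psi$ in place of $\phi$ if $G$ consists of tuples $c^l$.

\smallskip
\noindent\emph{Proof of the claim.} The hypothesis implies that $q$ does not fork over $A$. We may assume that $G$ is finite, and we add the formulas one at a time. Let $\pi$ be the partial type obtained so far and $\phi(x;g)$ the next formula. Then $\pi\sim_A\phi(x;g)$. At the first step, this is because $\pi\subseteq\sigma(q)$. At later steps, it is because $\pi$ does not fork over $A$ and contains an $\Autf(\monster/A)$-conjugate of $\phi(x;g)$. Since $\bar a\ind_A E$, the tuple $g$ is free from the union of $\bar a$ and the other members of $\mathcal F$. By Lemma \ref{lem_free}, $\pi\cup\{\phi(x;g)\}$ does not fork over $A$. The argument for $\psi$ is identical, and the claim is proved.

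\smallskip
We now choose tuples $a_{k,j}$ by induction along the lexicographic order, each independent over $A$ from $E$ together with the earlier ones. Let $\bar a$ list the tuples chosen before stage $(k,j)$, so that $\bar a\ind_A E$ by transitivity. Let $F$ consist of the components of $B_{k,j}$ and of all $B_{k',j'}$ with $k'\neq k$. By the claim, there is $a_{k,j}\ind_A E\bar a$ realizing
\[q|_{AF\bar a}\cup\{\Phi(x;B_{k,j'}):j'\neq j\}.\]
We show that the formula
\[\theta(\bar z;x,\bar y):=\Psi(x;\bar z)\wedge\neg\exists x'\,\big(\Phi(x';\bar y)\wedge\Psi(x';\bar z)\big)\]
has TP$_2$, as witnessed by the array $(a_{k,j},B_{k,j})$.

The rows are $2$-inconsistent. Indeed, let $j\neq j'$ and suppose that $\theta(C';a_{k,j},B_{k,j})$ holds. Then $a_{k,j}$ satisfies $\Phi(x;B_{k,j'})\wedge\Psi(x;C')$, so $\theta(C';a_{k,j'},B_{k,j'})$ fails.

For the paths, fix $\eta\in\omega^\omega$, and put $a_k=a_{k,\eta(k)}$ and $B=\bigcup_k B_{k,\eta(k)}$. By construction, $a_k\models q|_{Ba_{<k}}$. Since $B$ contains a model containing $A$, we have $\Aut(\monster/B)\subseteq\Autf(\monster/A)$. We build $(a'_k:k<\omega)$ such that
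\[a'_{\leq k}\equiv_B a_{\leq k},\qquad a'_{\leq k}\ind_A E,\qquad \models\Psi(a'_k;C).\]
Given $a'_{<k}$, take $\sigma\in\Aut(\monster/B)$ sending $a_{<k}$ to $a'_{<k}$. By the claim, $\sigma(q)|_{Ba'_{<k}}\cup\{\Psi(x;C)\}$ does not fork over $A$. Any realization $a'_k\ind_A Ea'_{<k}$ of it is as required.

Now $C$ satisfies $\theta(\bar z;a'_k,B_{k,\eta(k)})$ for all $k$. As $(a'_k)_k\equiv_B(a_k)_k$, the path $\{\theta(\bar z;a_k,B_{k,\eta(k)}):k<\omega\}$ is consistent. This contradicts NTP$_2$.
\end{proof}

\begin{cor}\label{cor_full}
Let $N$ be full over $A$ and let $p,q$ be global types which do not fork over $A$. If $p|_N=q|_N$, then $p\sim_A q$.
\end{cor}
\begin{proof}
For a finite tuple $d$, let $X_d$ be the set of global types whose restriction to $d$ is compatible with both $p$ and $q$. This set is closed, and $X_{dd'}\subseteq X_d\cap X_{d'}$. It is also non-empty: if $\sigma\in\Autf(\monster/A)$ is such that $d$ lies in $\sigma(N)$, then $\sigma(p)|_d=\sigma(q)|_d$, so $\sigma(p)\in X_d$. By compactness, some global type is compatible with both $p$ and $q$. Proposition \ref{prop_main} gives $p\sim_A q$.
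\end{proof}

\begin{thm}\label{th_amalg}
Let $A$ be an extension base and $N$ a set which is full over $A$. Suppose that $c_1\equiv_N c_2$, $c_1\ind_A Na$ and $c_2\ind_A Nb$. Let $b'\equiv^L_A b$ be free from $a$; for instance, $a\ind_A b'$ or $b'\ind_A a$. Then there is $c\ind_A ab'$ with $ca\equiv_A c_1a$ and $cb'\equiv_A c_2b$.
\end{thm}
\begin{proof}
Extend $\tp(c_1/Na)$ and $\tp(c_2/Nb)$ to global types $p$ and $q$ which do not fork over $A$. By Corollary \ref{cor_full}, $p\sim_A q$. Let $\sigma\in\Autf(\monster/A)$ send $b$ to $b'$. By Lemma \ref{lem_free}, $p|_{Aa}\cup\sigma(q)|_{Ab'}$ does not fork over $A$, so it has a realization $c\ind_A ab'$.
\end{proof}

If $c\ind_A ab$, then right extension provides a full $N$ with $c\ind_A Nab$. Taking $c_1=c_2=c$, we recover \cite[Corollary 2.3]{Sim}.

\subsection{Minimal ideals}

Let $S^{\mathrm{nf}}(A)$ be the space of global types in $x$ which do not fork over $A$. For a non-empty $\class\subseteq S^{\mathrm{nf}}(A)$, let $\mu_\class$ be the ideal of formulas which belong to no member of $\class$.

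\begin{thm}\label{th_ideals}
Compatibility over $A$ is a closed equivalence relation on $S^{\mathrm{nf}}(A)$. If $x$ is finite, it has at most $2^{2^{|A|+|T|}}$ classes. For each class $\class$ and each $p\in\class$, the following hold.
\begin{enumerate}
\item A partial type is $\mu_\class$-wide if and only if it extends to a member of $\class$, if and only if it is compatible with $p$.
\item The ideal $\mu_\class$ is $\Autf(\monster/A)$-invariant, is S1 and has amalgamation.
\item If $\pi$ and $\rho$ are $\mu_\class$-wide partial types over $AD$ and $Ac$ respectively, and $c$ is free from $D$, then $\pi\cup\rho$ is $\mu_\class$-wide.
\end{enumerate}
Every $\Autf(\monster/A)$-invariant S1 ideal with amalgamation contains exactly one of the ideals $\mu_\class$. Hence these are precisely the minimal such ideals, and each type in $S^{\mathrm{nf}}(A)$ is wide for exactly one of them.
\end{thm}
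\begin{proof}
Reflexivity and symmetry are clear, and transitivity follows from Proposition \ref{prop_main}. The relation is closed because incompatibility is witnessed by a pair of formulas. The bound follows from Corollary \ref{cor_full}, applied to a full set of size at most $2^{|A|+|T|}$.

(1) The first equivalence holds by compactness, as $\class$ is closed. A subset of a member of $\class$ is compatible with $p$. For the converse, it is enough to treat a formula $\phi(x;b)\sim_A p$. Take a full $N$ with $N\ind_A b$. Then $p|_N\cup\{\phi(x;b)\}$ extends to a type in $S^{\mathrm{nf}}(A)$, which lies in $\class$ by Corollary \ref{cor_full}.

(2) Invariance and amalgamation follow from (1). Let $(a_i:i<\omega)$ be $A$-indiscernible, with $\phi(x;a_0)\in p'\in\class$. By Ramsey's theorem and compactness, any set has an $A$-conjugate over which $(a_i)$ is indiscernible. So $(a_i)$ is indiscernible over some full $N$. By Fact \ref{f_s1}, $p'|_N\cup\{\phi(x;a_0),\phi(x;a_1)\}$ extends to a type in $S^{\mathrm{nf}}(A)$. Again this type lies in $\class$.

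(3) Let $p'\in\class$ extend $\pi$, and take a full $N$ with $N\ind_A Dc$. Then $c$ is free from $DN$, and $p'|_{DN}\sim_A\rho$ by (1). By Lemma \ref{lem_free}, $p'|_{DN}\cup\rho$ extends to a type in $S^{\mathrm{nf}}(A)$, which lies in $\class$.

Finally, let $\nu$ be an $\Autf(\monster/A)$-invariant S1 ideal with amalgamation. Its wide global types are pairwise compatible, so they lie in a single class $\class$. Any formula outside $\nu$ belongs to a $\nu$-wide global type, hence $\mu_\class\subseteq\nu$. If also $\mu_{\class'}\subseteq\nu$, then any $\nu$-wide global type lies in $\class\cap\class'$ by (1), so $\class=\class'$.
\end{proof}

When types and Lascar strong types over $A$ coincide, an ideal is $\Autf(\monster/A)$-invariant if and only if it is $A$-invariant. Thus both parts of \cite[Question 2.9]{Sim} have a positive answer. Note also that (3) can be iterated: if $B_i\ind_A B_{<i}$ for all $i$, then any union of $\mu_\class$-wide types $p_i\in S(AB_i)$ is $\mu_\class$-wide.

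\subsection{The independence theorem}

To amalgamate over a model larger than $A$, we need to compare compatibility over a model with forking over $A$.

\begin{prop}\label{prop_base}
Let $M\supseteq A$ be a model and $p\in S^{\mathrm{nf}}(A)$. If $\theta(x;d)\sim_M p$, then $\theta(x;d)$ does not fork over $A$.
\end{prop}
\begin{proof}
We take $\theta(x;y)$ without parameters and suppose that $\theta(x;d)$ forks over $A$. Let $N$ be full over $M$. Apply Lemma \ref{lem_witness} to an enumeration $e$ of $(M,N,d)$, obtaining $e^l=(M^l,N^l,d^l)$. Then $\{\theta(x;d^l):l<\omega\}$ is $k$-inconsistent for some $k$. Let $\sigma_l\in\Aut(\monster/A)$ send $e$ to $e^l$.

By Fact \ref{f_s1}, $\bigcup_l\sigma_l(p|_N)$ extends to some $r\in S^{\mathrm{nf}}(A)$. The types $r$ and $\sigma_l(p)$ do not fork over $M^l$ and agree on $N^l$. So $r\sim_{M^l}\sigma_l(p)$ by Corollary \ref{cor_full}. Also $\theta(x;d^l)\sim_{M^l}\sigma_l(p)$. Proposition \ref{prop_main}, over $M^l$, gives
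\[\theta(x;d^l)\sim_{M^l}r\quad\text{for all }l<\omega.\]

Let $B=\bigcup_l M^l$. Fix $m<\omega$ and choose $a_i\models r|_{Ba_{<i}}$ for $i<m$. We claim that for every $f:m\to\omega$, there is $(a'_i)_{i<m}\equiv_B(a_i)_{i<m}$ with $\models\theta(a'_i;d^{f(i)})$ for all $i$. We construct it by induction, maintaining the condition
\[(*)_i\qquad Ba'_{<i}d^{\neq l}\ind_{M^l}d^l\quad\text{for all }l<\omega.\]
Condition $(*)_0$ follows from $e^{\neq l}\ind_A e^l$. Given $a'_{<i}$, let $h=f(i)$ and let $\tau\in\Aut(\monster/B)$ send $a_{<i}$ to $a'_{<i}$. Since $\tau$ fixes $M^h$, we have $\theta(x;d^h)\sim_{M^h}\tau(r)$. By $(*)_i$ and Fact \ref{f_sim}(2), the partial type $\tau(r)|_{Ba'_{<i}}\cup\{\theta(x;d^h)\}$ does not fork over $M^h$. Let $a'_i$ realize it, with $a'_i\ind_{M^h}Ba'_{<i}(d^l)_{l<\omega}$. For every $l$, base monotonicity gives $a'_i\ind_{Ba'_{<i}d^{\neq l}}d^l$. Transitivity then yields $(*)_{i+1}$, which proves the claim.

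Now fix $n$, take $m=n^n$, and relabel the $a_i$ as $a_\eta$ for $\eta:n\to n$. For each $s<n$, apply the claim to $f(\eta)=\eta(s)$. Let $(d_{s,l})_{l<n}$ be the image of $(d^l)_{l<n}$ under an automorphism sending $(a'_\eta)_\eta$ to $(a_\eta)_\eta$. Each row $\{\theta(x;d_{s,l}):l<n\}$ is $k$-inconsistent, and $a_\eta$ realizes the path $\{\theta(x;d_{s,\eta(s)}):s<n\}$. As $n$ is arbitrary, $\theta$ has TP$_2$ by compactness, a contradiction.
\end{proof}

In particular, non-forking has a restricted form of transitivity on the right.

\begin{cor}\label{cor_trans}
Let $M\supseteq A$ be a model and let $N$ be full over $M$. If $c\ind_A N$ and $c\ind_M Nb$, then $c\ind_A Nb$.
\end{cor}
\begin{proof}
Extend $\tp(c/N)$ to $p\in S^{\mathrm{nf}}(A)$ and $\tp(c/Nb)$ to $q\in S^{\mathrm{nf}}(M)$. Then $p\sim_M q$ by Corollary \ref{cor_full}. By Proposition \ref{prop_base}, $q$ does not fork over $A$.
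\end{proof}

\begin{thm}\label{th_ind}
Let $A$ be an extension base and $N\supseteq A$ an $(|A|+|T|)^+$-saturated model. Suppose that $c_1\equiv_N c_2$, $c_1\ind_A Na$, $c_2\ind_A Nb$ and $a\ind_N b$. Then there is $c\ind_A Nab$ with $c\equiv_{Na}c_1$ and $c\equiv_{Nb}c_2$.
\end{thm}
\begin{proof}
Write $\pi(x;a)=\tp(c_1/Na)$ and $\rho(x;b)=\tp(c_2/Nb)$. We must show that their union does not fork over $A$, so we may assume that $a$ and $b$ are finite. Take $a'\equiv_N a$ with $\tp(a'/Nb)$ finitely satisfiable in $N$. By Lemma \ref{lem_move}, it is enough to show that $\pi(x;a')\cup\rho(x;b)$ does not fork over $A$.

Let $\phi(x;a')\in\pi(x;a')$ and $\psi(x;b)\in\rho(x;b)$. By a L\"owenheim--Skolem argument, there is $M\prec N$ of size at most $|A|+|T|$, containing $A$ and the parameters of $\phi$ and $\psi$ from $N$, such that $\tp(a'/Mb)$ is finitely satisfiable in $M$. Then $a'\ind_M b$, and $N$ is full over $M$.

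Extend $\pi(x;a')$ and $\rho(x;b)$ to $p,q\in S^{\mathrm{nf}}(A)$. These types agree on $N$, so $p\sim_M q$ by Corollary \ref{cor_full}. By parts (1) and (3) of Theorem \ref{th_ideals}, applied over $M$, we have $\phi(x;a')\wedge\psi(x;b)\sim_M p$. By Proposition \ref{prop_base}, this conjunction does not fork over $A$.
\end{proof}

\subsection{An example}

In simple theories and in NIP theories, two $M$-invariant types with the same Morley sequence over $M$ are compatible. Question 2.6 of \cite{Sim} asks whether this holds under NTP$_2$. The following example shows that it does not, and also that the bound in Theorem \ref{th_ideals} is attained.

\begin{thm}\label{th_example}
There are an $\omega$-categorical NTP$_2$ theory, a countable model $M$ of it, and $2^{2^{\aleph_0}}$ global $M$-invariant $1$-types which are pairwise incompatible over $M$ and all have the same Morley sequence over $M$.
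\end{thm}

The theory is that of a generic ultrametric space whose balls are coloured at random. The language $L$ has two sorts $P$ and $\Gamma$, a relation $<$ and a constant $\infty$ on $\Gamma$, a function $v:P^2\to\Gamma$ and a relation $R\subseteq P\times\Gamma$. Let $L_0=L\setminus\{R\}$. Let $\mathcal K$ be the class of finite $L$-structures, with $P$ possibly empty, such that:
\begin{itemize}
\item $<$ is a linear order with greatest element $\infty$;
\item $v$ is symmetric, $v(a,b)=\infty$ if and only if $a=b$, and $v(a,c)\geq\min(v(a,b),v(b,c))$;
\item if $v(a,b)\geq\gamma$, then $R(a,\gamma)\leftrightarrow R(b,\gamma)$.
\end{itemize}
A \emph{ball} is a pair $(a,\gamma)\in P\times\Gamma$, where $(a,\gamma)$ and $(b,\gamma)$ are identified if $v(a,b)\geq\gamma$. Thus $R$ is an arbitrary $2$-colouring of the balls.

To amalgamate $X_1,X_2\in\mathcal K$ over $X_0=X_1\cap X_2$, first extend the two orders to a linear order on their union. For points $a\in X_1\setminus X_0$ and $b\in X_2\setminus X_0$, use the usual ultrametric amalgam
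\[v(a,b)=\max_{c\in P(X_0)}\min(v(a,c),v(c,b)).\]
If $P(X_0)$ is empty, let $v(a,b)$ be a new least element of $\Gamma$ instead. A ball which comes from both $X_1$ and $X_2$ then comes from $X_0$, so the two colourings have a common extension. Hence $\mathcal K$ is a uniformly locally finite Fra\"iss\'e class. Let $M$ be its limit. Its theory $T_*$ is $\omega$-categorical and eliminates quantifiers.

The next proof follows the pattern of Chernikov's argument for random predicates over geometric theories \cite{Che}.

\begin{lemma}
The theory $T_*$ is NTP$_2$.
\end{lemma}
\begin{proof}
The $L_0$-reduct of any member of $\mathcal K$ embeds in the algebraically closed valued field $\mathbb C((t^{\mathbb Q}))$, where $v(a,b)$ is the valuation of $a-b$. Such a field is NIP (see \cite{Guide}), so quantifier-free $L_0$-formulas are NIP in $T_*$.

Suppose that $\phi(x;y)$ has TP$_2$. We may take a witnessing array $(a_{i,j}:i<\omega_1,\,j\in\mathbb Q)$ with mutually indiscernible rows. Let $c$ realize $\{\phi(x;a_{i,0}):i<\omega_1\}$. Some row is indiscernible over $c$ for quantifier-free $L_0$-formulas. Otherwise there is one such formula $\delta$ and, for infinitely many $i$, increasing tuples $u_i,u'_i$ from row $i$ with $\delta(c;u_i)\wedge\neg\delta(c;u'_i)$. By mutual indiscernibility, the formulas $\delta(x;u_i)$ then form an independent family, contradicting NIP.

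Call this row $(a_j:j\in\mathbb Q)$. Let $Y$ be the substructure it generates, $X$ the one generated by $Yc$, and $X_j$ the one generated by $ca_j$. We recolour the balls of $X$. Those of $Y$ keep their colour. A ball of $X_j$ has the form $t(c,a_j)$ for a pair of terms $t$, and we give it the original colour of $t(c,a_0)$. The remaining balls are coloured arbitrarily.

We check that this is well defined, using that equality of balls is expressed by a quantifier-free $L_0$-formula. Suppose first that $t(c,a_j)=s(a_{j_1},\ldots,a_{j_m})$ is a ball of $Y$. Then $t(c,a_0)=s(a_{j_1-j},\ldots,a_{j_m-j})$, and these two balls have the same original colour because the row is $L$-indiscernible. Suppose next that $t(c,a_j)=t'(c,a_{j'})$ with $j\leq j'$. If $j=j'$, then $t(c,a_0)=t'(c,a_0)$. If $j<j'$, then
\[t(c,a_0)=t'(c,a_1)=t(c,a_{-1})=t'(c,a_0).\]
So no ball receives two colours.

By quantifier elimination, the recoloured structure embeds over $Y$ in the monster model, and the image $c'$ of $c$ satisfies $c'a_j\equiv ca_0$ for all $j$. Hence $\{\phi(x;a_j):j\in\mathbb Q\}$ is consistent, a contradiction.
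\end{proof}

\begin{proof}[Proof of Theorem \ref{th_example}]
Fix an increasing sequence $(\gamma_n:n<\omega)$ cofinal in $\Gamma(M)\setminus\{\infty\}$. Call $\gamma\in\Gamma(\monster)$ \emph{large} if $\gamma>\gamma_n$ for all $n$. Using the extension property of $M$, choose points $m_s\in M$ for $s\in2^{<\omega}$ such that $v(m_s,m_t)=\gamma_{|s\wedge t|}$ for $s\neq t$. For $\eta\in2^\omega$, put
\[Z_\eta=\{b\in P(\monster): v(b,m_{\eta|n})\geq\gamma_n\text{ for all }n\}.\]
These sets are non-empty, $M$-invariant and pairwise disjoint. As $M$ is countable, the set $H$ of those $\eta$ with $Z_\eta\cap M=\emptyset$ has size $2^{\aleph_0}$.

For $S\subseteq H$, define a global type $p_S(x)$ of sort $\Gamma$ as follows. It says that $x<\gamma$ if $\gamma$ is large, that $x>\gamma$ otherwise, and that $R(b,x)$ holds exactly when $b\in\bigcup_{\eta\in S}Z_\eta$. These conditions respect the axiom on $R$: if $v(b,b')\geq x$, then $v(b,b')$ is large, so $b$ and $b'$ belong to the same sets $Z_\eta$. By quantifier elimination, $p_S$ is a complete $M$-invariant type.

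A Morley sequence of $p_S$ over $M$ is a decreasing sequence of large elements $x_i<\infty$, with $\neg R(m,x_i)$ for all $m\in P(M)$. This determines its type over $M$, which is therefore independent of $S$.

Now let $\eta\in S\setminus S'$. Pick $b\in Z_\eta$ and a large $\delta<\infty$. Then $p_S$ contains $R(b,x)\wedge x<\delta$, and $p_{S'}$ contains $\neg R(b,x)$. Let $b'\equiv_M b$. Then $b'\in Z_\eta$, so $\epsilon=v(b,b')$ is large, and
\[R(b,x)\wedge x<\delta\wedge\neg R(b',x)\ \vdash\ \epsilon<x<\delta.\]
If $\epsilon\geq\delta$, this is inconsistent. Otherwise, quantifier elimination gives pairs $\epsilon_i\delta_i\equiv_M\epsilon\delta$ with $\epsilon_0<\delta_0<\epsilon_1<\delta_1<\cdots$, so $\epsilon<x<\delta$ divides over $M$. Hence $p_S\not\sim_M p_{S'}$.
\end{proof}

\section{Generically simple types}

We return to an arbitrary NTP$_2$ theory. Following \cite{Sim}, a type $\tp(a/B)$ is \emph{generically simple} if $b\ind_B a$ implies $a\ind_B b$ for every tuple $b$.

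\begin{fact}[\cite{Sim}, Proposition 3.10 and Corollary 3.11]\label{f_gs}
Let $B$ be an extension base and $\tp(a/B)$ generically simple. If $C\supseteq B$ and $a\ind_B C$, then $C\ind_B a$ and $\tp(a/C)$ is generically simple.
\end{fact}

Question 3.13 of \cite{Sim} asks whether generic simplicity also passes from a non-forking extension down to the original type. It is noted there that this holds when the larger base has a generically simple type over the smaller one.

\begin{thm}\label{th_descent}
Let $A\subseteq B$ be extension bases. If $\tp(a/B)$ is generically simple and does not fork over $A$, then $\tp(a/A)$ is generically simple.
\end{thm}
\begin{proof}
By right extension, choose a model $M\supseteq B$ and a set $N$ full over $M$ such that $a\ind_A N$. By Fact \ref{f_gs} over $B$, the type $\tp(a/M)$ is generically simple. By the same fact over $M$, we have $N\ind_M a$.

Let $b\ind_A a$. Moving $b$ over $Aa$, we may assume $b\ind_A Na$. Then $b\ind_N a$, so $Nb\ind_M a$ by transitivity. Generic simplicity gives $a\ind_M Nb$, and Corollary \ref{cor_trans} gives $a\ind_A Nb$. In particular, $a\ind_A b$.
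\end{proof}

Simon's question was modelled on Problem 6.6 of \cite{Che}, which concerns simple types. A type $p\in S(B)$ in finitely many variables is \emph{simple} if for all $a\models p$ and $C\supseteq B$, there is $C_0\subseteq C$ of size at most $|T|$ such that $\tp(a/C)$ does not divide over $BC_0$. Extensions of simple types are simple. By Chernikov's symmetry theorem \cite[Section 6.2]{Che}, a simple type over a model of an NTP$_2$ theory is generically simple. The analogue of the next result for stable types, in any theory, is due to Adler, Casanovas and Pillay \cite{ACP}.

\begin{cor}
Let $A$ be an extension base and $B\supseteq A$ any set. If $\tp(a/B)$ is simple and does not fork over $A$, then $\tp(a/A)$ is simple.
\end{cor}
\begin{proof}
Take a model $M\supseteq B$ with $a\ind_A M$. Then $\tp(a/M)$ is simple, hence generically simple. By Theorem \ref{th_descent} and Fact \ref{f_gs}, $M\ind_A a$.

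Let $C\supseteq A$. Replacing $M$ by a conjugate over $Aa$, we may assume that $M\ind_A Ca$, and $\tp(a/M)$ remains simple. Choose $C_0\subseteq C$ of size at most $|T|$ such that $\tp(a/MC)$ does not divide over $MC_0$. The type $\tp(M/C)$ does not divide over $AC_0$. By left transitivity of non-dividing, $\tp(aM/C)$ does not divide over $AC_0$, and so neither does $\tp(a/C)$.
\end{proof}

In Theorem \ref{th_descent}, the assumption on $B$ serves only to pass from $B$ to a model. We do not know whether it is needed.

\begin{question}
Does Theorem \ref{th_descent} remain true when $B$ is not an extension base?
\end{question}

\end{document}
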